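\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,dsfont}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\operatorname{D}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\1}{\mathds{1}}
\newcommand{\dqed}{\hfill$\diamond$}
\newcommand{\ps}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
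\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Pollution-free Galerkin methods for Dirac--Coulomb operators]{Pollution-free Galerkin methods and a Weyl theorem for Dirac--Coulomb operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that spectral pollution for the three-dimensional Dirac operator with point nuclei can be avoided, for all subcritical charges, by finite element spaces which are not adapted to the potential. For attractive potentials it suffices to use ordinary Lagrange elements and to give the lower spinor a fixed multiple of the degree of the upper spinor. No regularity of the meshes and no bound on the degrees is needed, and on graded meshes the eigenvalues converge exponentially. On shape-regular meshes, a local modification of these spaces makes the limiting essential spectrum invariant under the Coulomb singularities and under all bounded decaying perturbations of either sign. This is a Weyl theorem for the limiting spectra of a strongly indefinite operator.
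\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be the Dirac operator of an electron in the field of finitely many point nuclei. Its essential spectrum is $(-\infty,-1]\cup[1,\infty)$, and the energies of the bound states lie in the gap. The Rayleigh--Ritz principle does not protect these eigenvalues. The compressions of $A$ to a sequence $\cL=(\cL_n)$ of trial spaces may therefore have eigenvalues which converge to points outside $\sigma(A)$. This \emph{spectral pollution} has long been an obstacle in relativistic quantum chemistry \cite{DG,Kut,SH}.

For semi-bounded operators, Boulton, Boussa\"{\i}d and Lewin \cite{BBL} proved a Weyl theorem: the limiting essential spectrum $\sigma_\ess(A,\cL)$, which contains all spurious points, is invariant under a class of relatively compact perturbations. They also observed that this fails for the Dirac operator, even for smooth potentials of compact support. Coulomb potentials are harder still, as they are not relatively compact. Lewin and S\'er\'e \cite{LS,LS2} showed that in their presence the whole gap can be polluted under the splitting into upper and lower spinors, under kinetic balance and under dual kinetic balance. They identified two safe prescriptions. One uses the spectral projectors of the free operator, which are non-local. The other, atomic balance, builds the potential into the basis, and was justified for couplings below $\sqrt3/2$.

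Pollution can also be avoided by leaving the linear Galerkin method, in favour of a nonlinear min-max problem \cite{DES,DESV}, a quadratic pencil \cite{BB} or the resolvent \cite{CHT}. For finite elements and splines there is good numerical evidence in support of stabilised schemes \cite{ASS}, balanced bases \cite{FLB} and, for the radial equation, different orders for the two components \cite{FZ}. Christiansen \cite{Chr} proved spectral convergence for finite element differential forms on a flat torus, with quasi-uniform meshes and perturbations of lower order. To our knowledge, it has remained open whether local trial spaces, chosen without reference to the potential, can be free of pollution for point nuclei. We answer this question in the affirmative, for all couplings below the critical value $1$. This includes all nuclear charges $Z\leq137$.

In Section~\ref{sec:lim} we introduce a notion of stability adapted to the Coulomb weight. It implies that the Galerkin eigenvalues converge to the true ones with the right multiplicities, the error being at most a constant times the square of the best approximation error (Proposition~\ref{prop:stable}).

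Sections~\ref{sec:lag} and \ref{sec:exp} concern continuous piecewise polynomials on tetrahedral meshes. Our first main result (Theorem~\ref{thm:lag}) states that, for attractive potentials, the rule
\[
\text{degree of the lower spinor}\ \geq\ \gamma\times\text{degree of the upper spinor}
\]
excludes pollution from the entire gap. Here $\gamma$ depends only on a bound $\nu<1$ for the couplings and on the number of nuclei, and only on $\nu$ if the mesh size tends to zero. The elements may be arbitrarily distorted and the degrees arbitrarily large. We deduce lower bounds for the computed eigenvalues of an atom which hold on every mesh (Corollary~\ref{cor:atom}), and exponential convergence for molecules (Theorem~\ref{thm:exp}).

A repulsive potential does pollute these spaces near the bottom of the gap. In Section~\ref{sec:weyl} we remove this last defect. Our second main result (Theorem~\ref{thm:weyl}) provides finite element spaces of any order, on any shape-regular meshes, such that
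\begin{equation}\label{eq:intro}
\sigma_\ess(A,\cL)=\sigma_\ess(D^0,\cL)=(-\infty,-1]\cup[1,\infty),
\end{equation}
where $D^0$ is the free operator. One sequence $\cL$ serves all molecules with couplings at most $\nu$, perturbed by any bounded matrix potential vanishing at infinity.

\section{Dirac--Coulomb operators and their limiting spectra}\label{sec:lim}

Let $\cH=L^2(\R^3,\C^4)$. We split $u=(\ph,\chi)\in\cH$ into its upper and lower spinors. With $\boldsymbol\sigma$ the Pauli matrices, let
\[
T=-i\boldsymbol\sigma\cdot\nabla,\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
D^0=\begin{pmatrix}1&T\\T&-1\end{pmatrix}.
\]
We will use Kato's inequality $|x|^{-1}\leq\frac\pi2\sqrt{-\Delta}$ and the sharp bound
\begin{equation}\label{eq:kato}
\big\||x|^{-1/2}\,T^{-1}|x|^{-1/2}\big\|\leq1,
\end{equation}
see \cite{Kato,DES,ELS2}. The latter gives the Hardy--Dirac inequality
\begin{equation}\label{eq:hardy}
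\int\frac{|f|^2}{|x|}\leq\int|x|\,|Tf|^2\qquad\text{for }f\in H^{1/2}(\R^3,\C^2)\text{ with }Tf\in L^1_\loc.
\end{equation}

\begin{definition}[Dirac--Coulomb operators]
For $0<\nu<1$ and $M\in\N$, the class $\cA(\nu,M)$ consists of the operators
\[
A=D^0-U+W,\qquad U=\sum_{m}\frac{\nu_m}{r_m},\qquad r_m(x)=|x-R_m|.
\]
The sum has at most $M$ terms, the points $R_m$ are distinct and $0<\nu_m\leq\nu$. The potential $W$ is a bounded measurable Hermitian matrix function which tends to zero at infinity. We write $W_{ij}$ for its $2\times2$ blocks, and $\cA(\nu)=\bigcup_M\cA(\nu,M)$.
\end{definition}

We always take the distinguished realisation, with domain
\[
\dom(A)=\{u\in H^{1/2}(\R^3,\C^4):(D^0-U)u\in\cH\}.
\]
It is selfadjoint and $\sigma_\ess(A)=\R\setminus(-1,1)$, see \cite{Nen,Kla,ELS2}. By Hardy's inequality, $H^1\subset\dom(A)$.

\begin{definition}[Regular sequences and limiting spectra]
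A sequence $\cL=(\cL_n)$ of finite dimensional subspaces of $H^1(\R^3,\C^4)$ is \emph{regular} if $\dist_{H^1}(f,\cL_n)\to0$ for every $f\in H^1$. Let $\pi_n$ be the orthogonal projector of $\cH$ onto $\cL_n$ and $A_n=\pi_nA|_{\cL_n}$. As in \cite{BBL}, we write $\lambda\in\sigma(A,\cL)$ if there are $n_j\to\infty$ and unit vectors $u_j\in\cL_{n_j}$ with $(A_{n_j}-\lambda)u_j\to0$. If these can be chosen with $u_j\wto0$, we write $\lambda\in\sigma_\ess(A,\cL)$.
\end{definition}

Thus $\sigma(A,\cL)$ is the set of limit points of the Galerkin eigenvalues. When some $\nu_m$ exceeds $\sqrt3/2$, the space $H^1$ is not a core for $A$, and even the inclusion $\sigma(A)\subset\sigma(A,\cL)$ needs a proof. We replace the graph norm by the two norms
\[
\|u\|_X^2=\int(1+U)|u|^2,\qquad
\|u\|_Y^2=\|u\|_X^2+\int\frac{|T\ph|^2+|T\chi|^2}{1+U},
\]
and call $X$ and $Y$ the corresponding Hilbert spaces. The notation $\|\cdot\|_X$ is also used for two-component spinors.

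Clearly $H^1\subset Y$ continuously, and $\dom(A)\subset Y$ by Kato's inequality. The space $C_c^\infty$ is dense in $Y$. Indeed, a cut-off function $\theta$ which removes a ball of radius $\delta$ around a nucleus satisfies $|\nabla\theta|\leq CU\1_{\{r_m\leq2\delta\}}$, so we may cut off at the nuclei and at infinity and then mollify. Hence, for $\lambda\in\R$, the form
\[
a_\lambda(v,u)=\int v^*(D^0-U+W-\lambda)u,
\]
which is bounded on $X\times Y$, is Hermitian on $Y\times Y$. Note also that
\begin{equation}\label{eq:domain}
u\in X\quad\text{and}\quad(D^0-U)u\in\cH\quad\Longrightarrow\quad u\in\dom(A),
\end{equation}
because then $Uu\in H^{-1/2}$, and so $D^0u\in H^{-1/2}$. For $u\in\cL_n$ we define the residual
\[
\Res_n(\lambda,u)=\sup\{|a_\lambda(v,u)|:v\in\cL_n,\ \|v\|_X\leq1\}\ \leq\ \|(A_n-\lambda)u\|.
\]

\begin{definition}[Stability]\label{def:stable}
The sequence $\cL$ is \emph{stable for $A$ at $\lambda$} if there are no $n_j\to\infty$ and $u_j\in\cL_{n_j}$ such that
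\begin{equation}\label{eq:singular}
\|u_j\|_X=1,\qquad u_j\wto0,\qquad\Res_{n_j}(\lambda,u_j)\to0.
\end{equation}
\end{definition}

The next statement adapts the classical theory of spectral approximation \cite{BO} to this pair of norms.

\begin{proposition}[Stability and spectral exactness]\label{prop:stable}
Let $A\in\cA(\nu)$. Let $\cL$ be regular, and stable for $A$ at each point of a non-empty open interval $I\subset(-1,1)$. Then
\begin{itemize}
\item[(i)] $\sigma(A)\subset\sigma(A,\cL)$ and $\sigma_\ess(A)\subset\sigma_\ess(A,\cL)$;
\item[(ii)] $\sigma(A,\cL)\cap I=\sigma(A)\cap I$ and $\sigma_\ess(A,\cL)\cap I=\varnothing$;
\item[(iii)] if $\lambda\in I$ is an eigenvalue of multiplicity $d$, there is $\delta>0$ such that, for large $n$, $A_n$ has exactly $d$ eigenvalues $\lambda_n$ in $(\lambda-\delta,\lambda+\delta)$, counting multiplicity. These and their normalised eigenvectors $u_n$ satisfy
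\[
|\lambda_n-\lambda|\leq C\epsilon_n^2,\qquad\dist_X\big(u_n,\Ker(A-\lambda)\big)\leq C\epsilon_n,
\]
where $\epsilon_n=\max\{\dist_Y(\psi,\cL_n):\psi\in\Ker(A-\lambda),\ \|\psi\|=1\}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda\in I$ and let $\Pi$ be the orthogonal projector onto $\Ker(A-\lambda)$, which may be zero. We claim that, for large $n$,
\begin{equation}\label{eq:garding}
\|u\|_X\leq C\big(\Res_n(\lambda,u)+\|\Pi u\|\big)\qquad\forall u\in\cL_n.
\end{equation}
Otherwise there are $u_j\in\cL_{n_j}$ with $\|u_j\|_X=1$, for which both terms on the right tend to zero, and with $u_j\wto u$ in $X$. Given $f\in C_c^\infty$, choose $f_j\in\cL_{n_j}$ converging to $f$ in $H^1$. Then $\ps{(A-\lambda)f,u}=\lim a_\lambda(f_j,u_j)=0$. By \eqref{eq:domain}, $u=\Pi u=0$, and this contradicts stability.

Take $\mu\in I\setminus\sigma(A)$. By \eqref{eq:garding} at $\mu$, the operators $(A_n-\mu)^{-1}$ are uniformly bounded for large $n$. For $f\in\cH$ let $\psi=(A-\mu)^{-1}f$ and $u_n=(A_n-\mu)^{-1}\pi_nf$, and choose $v_n\in\cL_n$ converging to $\psi$ in $Y$. Since $\Res_n(\mu,u_n-v_n)\leq C\|\psi-v_n\|_Y$, we get $u_n\to\psi$. This strong convergence of the resolvents implies
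\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\Rank\1_J(A_n)\geq\Rank\1_J(A)
\end{equation}
for every open interval $J$. Statement (i) follows. For its second part, take unit vectors in the spectral subspaces of shrinking intervals, orthogonal to more and more elements of a fixed orthonormal basis.

By \eqref{eq:garding}, $\lambda\notin\sigma_\ess(A,\cL)$. If $C\delta\leq1/2$, the same inequality gives $\|u\|\leq2C\|\Pi u\|$ on the range of $\1_{(\lambda-\delta,\lambda+\delta)}(A_n)$. The dimension of this range is thus at most $\Rank\Pi$. Together with \eqref{eq:lsc}, this proves (ii) and the count in (iii).

Finally, let $u_n$ be as in (iii) and $\psi=\Pi u_n$. Choose $v\in\cL_n$ with $\|v-\psi\|_Y\leq\epsilon_n$. Applying \eqref{eq:garding} to $u_n-v$ gives $\|u_n-\psi\|_X\leq C(|\lambda_n-\lambda|+\epsilon_n)$. Therefore
\[
|\lambda_n-\lambda|\,|\ps{u_n,v}|=|a_\lambda(u_n-\psi,v-\psi)|\leq C(|\lambda_n-\lambda|+\epsilon_n)\,\epsilon_n.
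\]
As $|\ps{u_n,v}|\geq\|\psi\|^2-\epsilon_n$ stays away from zero, both estimates follow.
\end{proof}

\section{Lagrange elements of unequal degree}\label{sec:lag}

A \emph{mesh} $\cT$ is a finite family of closed tetrahedra with disjoint interiors. We write $h_\tau$ for the diameter of $\tau\in\cT$. Given degrees $k=(k_\tau)_{\tau\in\cT}$ with $k_\tau\geq1$, let $S(\cT,k)$ be the space of continuous functions $\R^3\to\C^2$ which vanish outside $\bigcup\cT$ and are polynomials of degree at most $k_\tau$ on each $\tau$. A sequence of meshes is \emph{locally fine} if every ball is eventually covered, and the largest diameter of the tetrahedra meeting it tends to zero.

\begin{theorem}[Absence of pollution for unequal degrees]\label{thm:lag}
For $0<\nu<1$ and $M\in\N$ there is an integer $\gamma$ with the following property. Let
\begin{equation}\label{eq:lag}
\cL_n=S(\cT_n,k_n)\oplus S(\cT_n,\ell_n),\qquad\ell_{n,\tau}\geq\gamma\,k_{n,\tau}\quad\forall\tau\in\cT_n,
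\end{equation}
be a regular sequence. Let $A\in\cA(\nu,M)$, and suppose that $W_{22}\leq w_+$ for a constant $w_+\in[0,2)$. Then $\cL$ is stable for $A$ at each point of $(-1+w_+,1)$. In particular, if $W_{22}\leq0$, then
\[
\sigma(A,\cL)=\sigma(A),\qquad\sigma_\ess(A,\cL)=\sigma_\ess(A),
\]
and Proposition~\ref{prop:stable}-(iii) applies to every eigenvalue in $(-1,1)$. For locally fine meshes, $\gamma$ can be chosen independently of $M$.
\end{theorem}

\begin{remark}
The condition $W_{22}\leq0$ allows any attractive electric potential and any magnetic vector potential, provided they are bounded and vanish at infinity. If $\min_\tau\ell_{n,\tau}/k_{n,\tau}\to\infty$, however slowly, the conclusion holds for all $\nu<1$ and all $M$ at once.\dqed
\end{remark}

The estimate behind this theorem is not asymptotic. For an atom it has the following consequence.

\begin{corollary}[No variational collapse on any mesh]\label{cor:atom}
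For $0<\nu<\nu'<1$ there is $\gamma$ with the following property. Let $\cT$ be any mesh, let $\ell_\tau\geq\gamma k_\tau$, and compress $D^0-\nu/|x|$ to $S(\cT,k)\oplus S(\cT,\ell)$. The $j$-th eigenvalue in $(-1,1)$ of this compression, if it exists, is at least the $j$-th eigenvalue in $(-1,1)$ of $D^0-\nu'/|x|$. In particular there is none in $(-1,\sqrt{1-\nu'^2})$.
\end{corollary}

As in \cite{DES}, the proofs eliminate the lower spinor and use \eqref{eq:hardy}. The ideal partner of an upper spinor $\ph$ has the form $T\ph/(c+U)$, which is the function that atomic balance adds to the basis \cite{LS}. We will see that polynomials contain a good enough substitute for it, wherever the nuclei are.

\begin{lemma}[A polynomial substitute for atomic balance]\label{lem:poly}
For $\eps>0$ and $M\in\N$ there is an integer $\gamma$ with the following property. Let $\tau$ be a tetrahedron, $k\geq1$ and $w=(c+\sum_m\nu_m/r_m)^{-1}$, where $c,\nu_m>0$ and there are at most $M$ centres. Then there is a real polynomial $q$ of degree at most $(\gamma-1)k$, vanishing on $\partial\tau$, such that
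\begin{equation}\label{eq:poly}
\int_\tau\frac{(q-w)^2}{w}\,|g|^2\leq\eps\int_\tau w\,|g|^2
\end{equation}
for all polynomials $g$ of degree at most $k$.
\end{lemma}

\begin{proof}
In this proof the constants $C$ depend only on $M$. Let $x_0,\dots,x_3$ be the vertices of $\tau$. We lift all functions to the unit sphere $\mathbb S^3$, with geodesic distance $d$, by the map $x(y)=\sum_iy_i^2x_i$. Put
\[
f_0=(y_0y_1y_2y_3)^2,\qquad f_m=|x(y)-R_m|\quad(m\geq1).
\]
The $y_i^2$ are the barycentric coordinates of $x(y)$. Hence a polynomial in $y$ which is even in each variable is a polynomial in $x$ of half the degree, and $dx$ corresponds to a constant multiple of $f_0^{1/2}dy$.

Each $f=f_i$ is the norm of a vector polynomial of degree at most $8$, which is a trigonometric polynomial on every great circle. Let $B$ be a spherical cap with centre $y$ and radius $\varrho$. The Markov and Remez inequalities in this fixed degree \cite[Section~5.1]{BE} give
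\begin{gather}
|f(y')-f(y)|\leq Ct(1+t)^{15}\sup_Bf,\qquad y'\in\mathbb S^3,\quad t=d(y,y')/\varrho,\label{eq:markov}\\
\big|\{y'\in B:f(y')\leq s\sup_Bf\}\big|\leq Cs^{1/16}|B|,\qquad s>0.\label{eq:remez}
\end{gather}
For \eqref{eq:remez}, use polar coordinates about a maximum point of $f$ in $\overline B$.

\smallskip
\emph{Construction of $q$.} Let $f^*(y)$ be the supremum of $f$ over the cap of radius $1/k$ centred at $y$. For $0<\delta<1$ put $\tilde f=f+\delta f^*>0$. There is a rotation taking $y$ to $y'$ which moves no point by more than $d(y,y')$. Applying \eqref{eq:markov} to each point of the cap and its image, we see that $f^*$ obeys the same estimate as $f$, namely
\[
|f^*(y')-f^*(y)|\leq Ct(1+t)^{15}f^*(y),\qquad t=k\,d(y,y').
\]
Hence $\tilde f(y')/\tilde f(y)\leq(1+Ct/\delta)^{16}$. This bound is symmetric in $y$ and $y'$, so it passes to reciprocals, as well as to positive linear combinations. Define
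\[
\tilde w=\Big(c+\sum_{m\geq1}\frac{\nu_m}{\tilde f_m}\Big)^{-1},\qquad
\Phi=\frac{\tilde w}{\tilde f_0\prod_{m\geq1}\tilde f_m^2}.
\]
Then, with $N=32(M+1)$,
\[
|\Phi(y')/\Phi(y)-1|\leq\big(1+Ck\,d(y,y')/\delta\big)^{N}-1.
\]

For an integer $L\geq k/\delta$, the generalised Jackson kernel \cite{DX} is a polynomial $J$ of degree at most $L$, non-negative on $[-1,1]$, with
\[
\int J(y\cdot y')\,dy'=1,\qquad\int J(y\cdot y')\,d(y,y')^j\,dy'\leq CL^{-j}\quad(1\leq j\leq N).
\]
The function $P(y)=\int J(y\cdot y')\Phi(y')\,dy'$ is a polynomial of degree at most $L$, even in each variable, and $|P/\Phi-1|\leq Ck/(\delta L)$. We take
\[
q=P\,f_0\prod_{m\geq1}f_m^2.
\]
This is a polynomial in $x$ of degree at most $L/2+4+2M$ which vanishes on $\partial\tau$. We have
\[
\frac qw=\frac P\Phi\,\Theta,\qquad
\Theta=\frac{\tilde w}{w}\,\frac{f_0}{\tilde f_0}\prod_{m\geq1}\Big(\frac{f_m}{\tilde f_m}\Big)^2.
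\]
Since $1\leq\tilde w/w\leq\prod_{m\geq1}\tilde f_m/f_m$, we find $0\leq\Theta\leq1$. Moreover $\Theta\geq(1+\sqrt\delta)^{-2M-1}$ outside the set $E=\bigcup_i\{f_i\leq\sqrt\delta f_i^*\}$. Consequently
\begin{equation}\label{eq:ratio}
|q/w-1|\leq C\Big(\sqrt\delta+\frac k{\delta L}+\1_E\Big).
\end{equation}

\smallskip
\emph{The set $E$ carries little mass.} On a cap $B$ of radius $1/k$ we have $f_i^*\leq C\sup_Bf_i$. Thus \eqref{eq:remez} gives $|E\cap B|\leq C\delta^{1/32}|B|$.

Let $\varpi=wf_0^{1/2}$. For a cap $B$ of any radius, let $\varpi_B$ be the number obtained on replacing each $f_i$ by $\sup_Bf_i$ in the expression for $\varpi$. Then $\varpi\leq\varpi_B$ on $B$. By \eqref{eq:remez}, $\varpi\geq\varpi_B/C$ on half of $B$, and by \eqref{eq:markov}, $\varpi_{2B}\leq C\varpi_B$. So $|B|\sup_B\varpi\leq C\int_B\varpi$, and $\varpi$ is a doubling weight with constant $C$. For a doubling weight and a spherical polynomial $g$ of degree at most $2k$,
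\[
\int\sup_{d(y,y')\leq2/k}|g(y')|^2\,\varpi(y)\,dy\leq C\int|g|^2\varpi,
\]
where $C$ depends only on the doubling constant \cite[Section~5.2]{DX}. Covering $\mathbb S^3$ by caps $B$ of radius $1/k$ with bounded overlap, we obtain
\[
\int_E|g|^2\varpi\leq C\delta^{1/32}\sum_B\sup_B|g|^2\int_B\varpi\leq C\delta^{1/32}\int|g|^2\varpi.
\]
Take $L=\lceil\delta^{-2}\rceil k$. In view of \eqref{eq:ratio}, inequality \eqref{eq:poly} holds with $C\delta^{1/32}$ in place of $\eps$. It remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Take $\gamma$ from Lemma~\ref{lem:poly} with $\eps=(1-\nu^2)/3$. Let $\lambda\in(-1+w_+,1)$ and $\omega=1+\lambda+U-W_{22}$. There are constants $0<c_0\leq c$ such that $c_0+U\leq\omega\leq c+U$. Put $w=(c+U)^{-1}$.

For $\ph\in S(\cT_n,k_n)$ let $G^2=\int w|T\ph|^2$, and define $\chi'=q\,T\ph$ on each tetrahedron, with $q$ given by the lemma. Since $q$ vanishes on the boundary of the tetrahedron, $\chi'\in S(\cT_n,\ell_n)$. By \eqref{eq:poly}, $\int w^{-1}|\chi'-wT\ph|^2\leq\eps G^2$. Hence $\|\chi'\|_X\leq CG$ and
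\begin{equation}\label{eq:schur}
2\operatorname{Re}\ps{\chi',T\ph}-\int(c+U)|\chi'|^2\geq(1-\eps)\,G^2.
\end{equation}

Assume that a sequence $u=(\ph,\chi)$ satisfies \eqref{eq:singular}. We omit its index. Testing with $(0,\chi')$ gives
\begin{equation}\label{eq:lower}
\ps{\chi',T\ph}=\ps{\chi',\omega\chi-W_{21}\ph}+o(1)\,G.
\end{equation}
The right side is $O(G)$, so $G$ is bounded by \eqref{eq:schur}. Thus $\ph$ is bounded in $H^1_\loc$ away from the nuclei. As $\int U|\ph|^2\leq1$ and $\ph\wto0$, it follows that $\ph\to0$ in $L^2_\loc(\R^3)$. In particular $W_{11}\ph\to0$ and $W_{21}\ph\to0$. Now \eqref{eq:schur} and \eqref{eq:lower} yield
\begin{equation}\label{eq:G}
(1-\eps)G^2\leq2\operatorname{Re}\ps{\chi',\omega\chi}-\ps{\chi',\omega\chi'}+o(1)\leq\ps{\chi,\omega\chi}+o(1).
\end{equation}
Testing with $(\ph,-\chi)$ and taking the real part, we get
\begin{equation}\label{eq:energy}
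(1-\lambda)\|\ph\|^2+\ps{\chi,\omega\chi}=\int U|\ph|^2+o(1).
\end{equation}

Choose disjoint balls around the nuclei on which $\nu_mr_m(c+U)\leq\nu^2+\eps$. Let $0\leq\theta_m\leq1$ be smooth, supported in the $m$-th ball and equal to $1$ near $R_m$. The function $U-\sum_m\theta_m^2\nu_m/r_m$ is bounded and vanishes at infinity. By \eqref{eq:hardy} and the local convergence of $\ph$,
\[
\int U|\ph|^2\leq\sum_m\nu_m\int r_m|T(\theta_m\ph)|^2+o(1)\leq(\nu^2+\eps)\,G^2+o(1).
\]
Since $\nu^2+\eps<1-\eps$, comparison with \eqref{eq:G} and \eqref{eq:energy} forces $G\to0$. Then both sides of \eqref{eq:energy} tend to zero, so $\|u\|_X\to0$. This contradiction proves stability. The other conclusions follow from Proposition~\ref{prop:stable}.

Suppose finally that the meshes are locally fine. On each $\tau\in\cT_n$ we have $w=(1+o(1))w_\tau$, uniformly in $\tau$, where $w_\tau$ is a weight as in Lemma~\ref{lem:poly} with at most one centre. Indeed, $U$ is small outside a large ball. Inside it, all terms of $U$ except that of the nearest nucleus are almost constant on $\tau$. The polynomial $q$ provided by the lemma for $w_\tau$, with $M=1$ and $\eps/4$, therefore satisfies \eqref{eq:poly} for $w$ when $n$ is large. The proof then goes through unchanged.
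\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atom}]
Take $\gamma$ from Lemma~\ref{lem:poly} with $M=1$ and $1-\eps=(\nu/\nu')^2$. Suppose that the compression has $j$ eigenvalues in $(-1,\lambda]$, where $\lambda<1$. By the min-max principle it also has at least $\dim S(\cT,\ell)$ eigenvalues in $(-\infty,-1]$. The form $a_\lambda$ is negative definite on lower spinors. Hence its Schur complement
\[
\ph\longmapsto\max_{\chi\in S(\cT,\ell)}a_\lambda\big((\ph,\chi),(\ph,\chi)\big)
\]
is non-positive on a $j$-dimensional subspace of $S(\cT,k)$. On that subspace, \eqref{eq:schur} with $c=1+\lambda$ gives
\[
\Big(\frac\nu{\nu'}\Big)^2\int\frac{|T\ph|^2}{1+\lambda+\nu/|x|}+\int\Big(1-\lambda-\frac\nu{|x|}\Big)|\ph|^2\leq0.
\]
The dilation $x=(\nu/\nu')x'$ removes the prefactor and replaces $\nu$ by $\nu'$. So the form of $D^0-\nu'/|x|-\lambda$ is non-positive on $F\oplus H^1(\R^3,\C^2)$ for a $j$-dimensional space $F\subset H^1(\R^3,\C^2)$. The $j$-th eigenvalue of $D^0-\nu'/|x|$ in the gap is the infimum, over all such $F$, of the supremum of the Rayleigh quotient on $F\oplus H^1$, see \cite{DES,ELS1}. It is therefore at most $\lambda$.
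\end{proof}

\section{Exponential convergence on graded meshes}\label{sec:exp}

Because $\gamma$ does not depend on the degrees, the larger lower space costs only a bounded factor in the number of unknowns. We can therefore reach the rate known for Schr\"odinger operators with point singularities \cite{MM}, where pollution is not an issue.

A mesh is \emph{$\kappa$-shape-regular} if any two of its tetrahedra are disjoint or meet in a common vertex, edge or face, and each $h_\tau$ is at most $\kappa$ times the inradius of $\tau$. Let $\rho=\min_mr_m$. Fix $\kappa$ and $c_1>0$. We call $\kappa$-shape-regular meshes $\cT_k$, $k\in\N$, \emph{graded} if $\{\rho\leq k\}\subset\bigcup\cT_k\subset\{\rho\leq2k\}$ and
\[
c_1\max(\rho,e^{-k})\leq h_\tau\leq\tfrac14\max(\rho,e^{-k})\qquad\text{on each }\tau\in\cT_k.
\]
These are the usual geometrically refined meshes. They have $O(k)$ elements.

\begin{theorem}[Exponential convergence without pollution]\label{thm:exp}
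Let $A=D^0-U\in\cA(\nu,M)$ with $U\neq0$, and let $\gamma$ be as in Theorem~\ref{thm:lag}. For graded meshes put $\cL_k=S(\cT_k,k)\oplus S(\cT_k,\gamma k)$. Then $\sigma(A,\cL)=\sigma(A)$. Every eigenvalue $\lambda\in(-1,1)$ is approximated with its exact multiplicity, and there are $C,b>0$ such that
\[
|\lambda_k-\lambda|\leq C\exp\big(-b\,(\dim\cL_k)^{1/4}\big).
\]
\end{theorem}

\begin{proof}
We have $\dim\cL_k=O(k^4)$. It is enough to show that $\cL$ is regular and that $\dist_Y(\psi,\cL_k)\leq Ce^{-bk}$ whenever $A\psi=\lambda\psi$. The value of $b>0$ may change from line to line. Note that $1+U$ is comparable to $1+1/\rho$.

The function $e^{it}\psi(x)$ is annihilated by $(D^0-\beta)-i(\beta-\lambda)\partial_t-U$. This operator is elliptic in $\R^4$ because $|\lambda|<1$. After a dilation by $\rho(x)$ about $(0,x)$, its coefficients are uniformly analytic in the ball of radius $1/4$. The interior analytic estimates \cite{MN} give
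\begin{equation}\label{eq:analytic}
|\partial^\alpha\psi(x)|\leq C^{|\alpha|+j+1}\alpha!\,j!\,\rho(x)^{-|\alpha|-j-3/2}\,\|\psi\|_{L^2(B(x,\rho(x)/4))}
\end{equation}
for all $\alpha$ and $j$, where $j$ counts derivatives in $t$. Optimising in $j$ shows that $\psi$ decays exponentially.

Near a nucleus, let $\theta_m$ be a cut-off function as above, $s=(1-\nu)/2$ and $f=\theta_m(r_m+\delta)^{-s}\psi$. The eigenvalue equation and \eqref{eq:hardy} give
\[
\|r_m^{-1/2}f\|\leq(\nu+s)\|r_m^{-1/2}f\|+C
\]
uniformly in $\delta>0$. Hence $\rho^{-1/2-s}\psi\in L^2$.

Let $\Lambda_z$ be the piecewise linear hat function of a vertex $z$ of $\cT_k$. All sums below run over the $O(k)$ vertices with $e^{-k}\leq\rho(z)\leq k/2$. The function $\Lambda=\sum_z\Lambda_z$ equals $1$ on the set $\Omega=\{2e^{-k}\leq\rho\leq k/4\}$, and $|\nabla\Lambda|\leq C/\rho$. By the eigenvalue equation and the two decay properties just proved,
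\[
\|(1-\Lambda)\psi\|_Y^2\leq C\int_{\R^3\setminus\Omega}(1+U)|\psi|^2\leq Ce^{-bk}.
\]
The support of $\Lambda_z$ lies in the cube of side $\rho(z)/2$ centred at $z$. Let $p_z$ be the Chebyshev expansion of $\psi$ on this cube, truncated at total degree $k-1$. By \eqref{eq:analytic} with $j=0$, we have on the cube
\[
|\psi-p_z|+\rho(z)|\nabla(\psi-p_z)|\leq Ce^{-bk}\rho(z)^{-3/2}\,\|\psi\|_{L^2(\rho(z)/4\leq\rho\leq2\rho(z))}.
\]
Thus $\|\Lambda_z(\psi-p_z)\|_Y\leq Ce^{-bk}\|\psi\|_X$, and $\sum_z\Lambda_zp_z\in\cL_k$ is the required approximation.

Applied to a function in $C_c^\infty(\R^3\setminus\{R_m\})$, the same construction involves a bounded number of cubes and converges in $H^1$. Such functions are dense in $H^1$, so $\cL$ is regular.
\end{proof}

\section{Invariance of the limiting essential spectrum}\label{sec:weyl}

We now drop the sign condition on $W$. Let $b_\tau$ be the product of the four barycentric coordinates of $\tau$, extended by zero. The mechanism behind the counterexample in \cite{BBL} is present in the spaces \eqref{eq:lag}.

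\begin{example}[Pollution by a repulsive potential]\label{ex:rep}
Let $A=D^0+V$ with $0\leq V\in C_c(\R^3)$. In \eqref{eq:lag} take locally fine meshes and constant degrees $\ell\geq k+4$. Fix $x_0$, and let $\tau\in\cT_n$ contain it. By counting dimensions, there is a normalised $\chi_n=b_\tau p\in S(\cT_n,\ell)$ orthogonal to all polynomials of degree less than $k$. Then $u_n=(0,\chi_n)\wto0$, $\pi_n(D^0+1)u_n=0$ and $(V-V(x_0))u_n\to0$. Hence $[-1,-1+\max V]\subset\sigma_\ess(A,\cL)$, and the interval in Theorem~\ref{thm:lag} is optimal.\dqed
\end{example}

To push these states towards $-\infty$, we attach to them a small upper spinor. Fix $k\geq1$. Let $Q_\tau$ be the orthogonal projector in $L^2(\tau,b_\tau dx)$ onto the orthogonal complement of the polynomials of degree less than $k$. Define
\[
K\chi=t_\tau\,b_\tau\,Q_\tau T\chi\quad\text{on }\tau,\qquad t_\tau=\min(1,h_\tau),
\]
and, for a constant degree $\ell\geq k$ and $\eta>0$,
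\begin{equation}\label{eq:mod}
\cL_n=\big\{(\ph-\eta K\chi,\ \chi):\ \ph\in S(\cT_n,k+3),\ \chi\in S(\cT_n,\ell)\big\}.
\end{equation}
These are continuous piecewise polynomials, with a basis whose supports are those of the Lagrange basis. As $K$ vanishes on $S(\cT_n,k)$, the space $\cL_n$ contains $S(\cT_n,k)\oplus S(\cT_n,k)$. The construction borrows from dual kinetic balance \cite{Sha} and from local projection stabilisation for the Stokes problem \cite{BeBr}.

\begin{theorem}[Weyl theorem for Dirac--Coulomb operators]\label{thm:weyl}
For $0<\nu<1$, $k\geq1$ and $\kappa>0$ there are $\ell\in\N$ and $\eta>0$ with the following property. Let $(\cT_n)$ be any locally fine sequence of $\kappa$-shape-regular meshes, and define $\cL$ by \eqref{eq:mod}. Then $\cL$ is regular, and it is stable for every $A\in\cA(\nu)$ at each point of $(-1,1)$. In particular, for all $A,B\in\cA(\nu)$,
\[
\sigma_\ess(A,\cL)=\sigma_\ess(B,\cL)=\R\setminus(-1,1)\qquad\text{and}\qquad\sigma(A,\cL)=\sigma(A),
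\]
and Proposition~\ref{prop:stable}-(iii) applies to every eigenvalue in $(-1,1)$.
\end{theorem}

\begin{remark}
The spaces do not depend on the number or the positions of the nuclei, nor on the size of $W$. In contrast with Theorem~\ref{thm:lag}, the degrees are now fixed. We have not computed numerical values for $\gamma$, $\ell$ and $\eta$, and neither theorem covers the critical coupling $\nu=1$.\dqed
\end{remark}

The test function $q\,T\ph$ is too rough for the spaces \eqref{eq:mod}. We replace it by a Fortin interpolant \cite{BBF} which almost does not increase the Coulomb energy. Let $h$ be the function equal to $h_\tau$ on $\tau$, and let $\|\cdot\|_{1/2}$ be the norm of $H^{1/2}(\R^3,\C^2)$. For a $\kappa$-shape-regular $\tau$, a point $R$ and a polynomial $p$ of bounded degree, equivalence of norms in finite dimension gives
\begin{equation}\label{eq:equiv}
\int_\tau\frac{|p|^2}{|x-R|}\asymp\frac{\|p\|^2_{L^2(\tau)}}{h_\tau+\dist(R,\tau)},
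\end{equation}
with constants depending only on $\kappa$ and the degree.

\begin{lemma}[Interpolation and the Coulomb energy]\label{lem:fortin}
Let $(\cT_n)$ be as in Theorem~\ref{thm:weyl}, let $j\geq4$ and fix a ball. For large $n$ and every $\zeta\in H^{1/2}$ supported in this ball, the following hold.
\begin{itemize}
\item[(i)] There is $\zeta'\in S(\cT_n,j)$, supported within distance $o(1)$ of the ball, such that $\zeta-\zeta'$ is orthogonal on each $\tau$ to the polynomials of degree at most $j-4$, and
\[
\|h^{-1/2}(\zeta-\zeta')\|+\|h^{1/2}\nabla\zeta'\|+\sup_{R\in\R^3}\big\||x-R|^{-1/2}\zeta'\big\|\leq C(j,\kappa)\|\zeta\|_{1/2}.
\]
\item[(ii)] For $\eps>0$ there is $\ell=\ell(\eps,j,\kappa)\geq j$ such that, for any given $R$, one can find $\zeta'\in S(\cT_n,\ell)$ with the same properties, the constant now depending also on $\eps$, and with
\[
\big\||x-R|^{-1/2}\zeta'\big\|\leq\big\||x-R|^{-1/2}\zeta\big\|+\eps\|\zeta\|_{1/2}.
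\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau^*$ be the union of the tetrahedra touching $\tau$, and put
\[
N_\tau^2=\iint_{\tau^*\times\tau^*}\frac{|\zeta(x)-\zeta(x')|^2}{|x-x'|^4}\,dx\,dx'.
\]
By shape-regularity, $\sum_\tau N_\tau^2\leq C\|\zeta\|_{1/2}^2$. Take the piecewise linear function whose value at each vertex is the mean of $\zeta$ over the adjacent tetrahedra. On each $\tau$ add the function $b_\tau p$, $\deg p\leq j-4$, which produces the required orthogonality. Call the result $g$. The map $\zeta\mapsto g|_\tau$ is linear, reproduces constants and satisfies $\|g\|_{L^2(\tau)}\leq C\|\zeta\|_{L^2(\tau^*)}$. Subtracting the mean of $\zeta$ over $\tau^*$, we get
\begin{equation}\label{eq:clement}
\|\zeta-g\|_{L^2(\tau)}+h_\tau\|\nabla g\|_{L^2(\tau)}\leq Ch_\tau^{1/2}N_\tau.
\end{equation}
With $r=|x-R|$, \eqref{eq:equiv} gives $\int_\tau|g|^2/r\leq C\int_{\tau^*}|\zeta|^2/r$. Summing over $\tau$ and using Kato's inequality proves (i) with $\zeta'=g$.

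For (ii) we correct $g$ on each $\tau$ with $N_\tau\neq0$. By scaling, assume $h_\tau=N_\tau=1$. Let $0<\delta<1$. The constants $C$ below do not depend on $\delta$. By \eqref{eq:clement}, $f=\zeta-g$ is bounded in $H^{1/2}(\tau)$. After an affine map onto a reference tetrahedron, $f$ therefore lies in a fixed compact subset of $L^2$. So $\|f-f'\|_{L^2(\tau)}\leq\delta$ for some $f'$ from a fixed finite family of smooth functions supported in the interior.

Let $0\leq\vartheta\leq1$ vanish for $r\leq\delta/2$, equal $1$ for $r\geq\delta$ and satisfy $|\nabla\vartheta|\leq2/\delta$. The functions $\vartheta f'/b_\tau$ are Lipschitz, uniformly in $R$ and $\tau$. By Jackson's theorem there is a polynomial $p$, of degree bounded in terms of $\delta$, $j$ and $\kappa$, with $|b_\tau p-\vartheta f'|\leq\delta$ on $\tau$. The moments of $f$ up to degree $j-4$ vanish, so those of $b_\tau p$ are $O(\delta)$. We cancel them by subtracting $b_\tau p_1$, where $\deg p_1\leq j-4$ and $|p_1|\leq C\delta$. The function $z=b_\tau(p-p_1)$ satisfies
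\[
\|z\|_{L^2(\tau)}\leq C,\qquad\|r^{-1/2}(z-\vartheta f)\|_{L^2(\tau)}\leq C\delta^{1/2}.
\]
Put $\zeta'=g+z$. The properties in (i) persist, by the inverse inequality and \eqref{eq:equiv}. Finally,
\[
\zeta'=\vartheta\zeta+(1-\vartheta)g+(z-\vartheta f),
\]
and $\|r^{-1/2}(1-\vartheta)g\|_{L^2(\tau)}\leq C\delta\|r^{-1/2}g\|_{L^2(\tau)}$ because $g$ has degree at most $j$. Undoing the scaling and summing over $\tau$ gives the last inequality of the lemma with $C\delta^{1/2}$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The sequence is regular because it contains the piecewise linear functions. Let $\ell$ be given by Lemma~\ref{lem:fortin}-(ii) with $j=k+6$. The numbers $\eps$ and $\eta\leq1/2$ are fixed at the end. The form
\[
s(\chi',\chi)=\ps{T\chi',K\chi}=\sum_\tau t_\tau\int_\tau b_\tau\,(Q_\tau T\chi')^*\,Q_\tau T\chi
\]
is Hermitian and non-negative. Write $s(\chi)=s(\chi,\chi)=\sum_\tau s_\tau(\chi)$. For $\chi\in S(\cT_n,\ell)$,
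\begin{equation}\label{eq:K}
\|K\chi\|_{L^2(\tau)}^2\leq t_\tau s_\tau(\chi),\qquad
C^{-1}t_\tau\|Q_\tau T\chi\|^2_{L^2(\tau)}\leq s_\tau(\chi)\leq t_\tau\|T\chi\|^2_{L^2(\tau)}.
\end{equation}
By the inverse inequality and \eqref{eq:equiv}, $K$ is bounded on $S(\cT_n,\ell)$ in the norms of $L^2(dx)$ and $L^2(dx/|x-R|)$, with a bound depending only on $k$, $\ell$ and $\kappa$. The same bound then holds in $L^2(U\,dx)$.

Let $\lambda\in(-1,1)$ and assume that a sequence $u$ satisfies \eqref{eq:singular}. Write $u=u^++u^-$ with $u^+=(\ph,0)$ and $u^-=(-\eta K\chi,\chi)$. Both terms lie in $\cL_n$ and are bounded in $X$. Testing with $u^+-u^-$ gives $a_\lambda(u^+,u^+)-a_\lambda(u^-,u^-)\to0$. Here
\[
a_\lambda(u^-,u^-)=-2\eta s(\chi)+\eta^2\!\int(1-\lambda-U)|K\chi|^2-\int(1+\lambda+U)|\chi|^2+\ps{u^-,Wu^-},
\]
and the second term is at most $\eta s(\chi)$. Therefore
\begin{equation}\label{eq:energy2}
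(1-\lambda)\|\ph\|^2+\int(1+\lambda+U)|\chi|^2+\eta s(\chi)\leq\int U|\ph|^2+\sum_\pm|\ps{u^\pm,Wu^\pm}|+o(1).
\end{equation}
In particular $s(\chi)$ is bounded. Testing with $(\ph',0)$ and with $v=(-\eta K\chi',\chi')$ gives
\begin{align}
|\ps{\ph',T\chi}|&\leq C\|\ph'\|_X,\label{eq:up}\\
\ps{\chi',T\ph}&=2\eta s(\chi',\chi)+\ps{v,(U+\lambda-\beta-W)u}+o(1)\|\chi'\|_X,\label{eq:low}
\end{align}
for all $\ph'\in S(\cT_n,k+3)$ and $\chi'\in S(\cT_n,\ell)$.

\smallskip
\emph{Local compactness.} Let $\zeta$ be supported in a fixed ball, with $\|\zeta\|_{1/2}\leq1$. Let $\chi'$ and $\ph'$ be its interpolants from Lemma~\ref{lem:fortin}-(i), with $j=k+6$ and $j=k+3$ respectively. They are bounded in $X$, and $s(\chi')$ is bounded by \eqref{eq:K}. On each tetrahedron $T\ph$ has degree at most $k+2$, and $(1-Q_\tau)T\chi$ has degree at most $k-1$. Hence
\[
\ps{\zeta,T\ph}=\ps{\chi',T\ph},\qquad
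\ps{\zeta,T\chi}=\ps{\ph',T\chi}+\sum_\tau\int_\tau(\zeta-\ph')^*\,Q_\tau T\chi.
\]
Both expressions are bounded uniformly in $\zeta$, by \eqref{eq:K}, \eqref{eq:up} and \eqref{eq:low}. So $T\ph$ and $T\chi$ are bounded in $H^{-1/2}_\loc$, and $\ph$ and $\chi$ are bounded in $H^{1/2}_\loc$. Moreover $K\chi\to0$ in $L^2_\loc$ by \eqref{eq:K}. Since $u\wto0$, we conclude that $u^\pm\to0$ in $L^2_\loc$. The terms involving $W$ in \eqref{eq:energy2} thus tend to zero.

\smallskip
\emph{No concentration at the nuclei.} Fix a smooth $0\leq\theta\leq1$ supported in the unit ball and equal to $1$ near the origin. Choose $\varrho\leq1$ such that the balls $B_m=B(R_m,2\varrho)$ are disjoint. Put $\theta_m=\theta((\cdot-R_m)/\varrho)$ and
\[
U_0=\sum_m\1_{B_m}\frac{\nu_m}{r_m},\qquad E_m^2=\nu_m\int\frac{|\theta_m\ph|^2}{r_m},\qquad E^2=\sum_mE_m^2.
\]
By the previous step and \eqref{eq:energy2},
\begin{equation}\label{eq:E}
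\int U|\ph|^2=E^2+o(1),\qquad\int U|\chi|^2+\eta s(\chi)\leq E^2+o(1).
\end{equation}
Define $\zeta_m=\theta_mT^{-1}(\nu_m\theta_m\ph/r_m)$. By \eqref{eq:kato} and Kato's inequality,
\[
\|(\nu_m/r_m)^{1/2}\zeta_m\|\leq\nu_mE_m,\qquad\|\zeta_m\|_{1/2}\leq C_0E_m.
\]
The constant $C_0$ is absolute. Indeed, multiplication by $\theta_m$ is bounded on $\dot H^{1/2}(\R^3)$ with a norm independent of $\varrho$, and $\|\zeta_m\|\leq\|r_m^{-1/2}\zeta_m\|\leq E_m$. Commuting $T$ with $\theta_m$ gives $\ps{\zeta_m,T\ph}=E_m^2+o(1)$.

Let $\zeta_m'$ be given by Lemma~\ref{lem:fortin}-(ii) with $R=R_m$, and put $\chi'=\sum_m\zeta'_m$. For large $n$, $\zeta_m'$ is supported in $B_m$. Hence
\[
\ps{\chi',T\ph}=E^2+o(1),\qquad\|U_0^{1/2}\chi'\|\leq(\nu+C_0\eps)E,\qquad s(\chi')\leq C_1E^2,
\]
where $C_1$ denotes constants depending only on $\eps$, $k$ and $\kappa$. We insert $\chi'$ in \eqref{eq:low}. On $\bigcup_mB_m$ the matrix $U-U_0+\lambda-\beta-W$ is bounded and $u\to0$ in $L^2$. Using \eqref{eq:E} and the boundedness of $K$, we obtain
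\begin{align*}
E^2&\leq2\eta\,s(\chi')^{1/2}s(\chi)^{1/2}+\|U_0^{1/2}\chi'\|\,\|U^{1/2}\chi\|\\
&\qquad+\eta\,\|U_0^{1/2}K\chi'\|\,\|U^{1/2}(\ph-\eta K\chi)\|+o(1)\\
&\leq\big(\nu+C_0\eps+C_1\sqrt\eta\,\big)E^2+o(1).
\end{align*}
We fix first $\eps$, and then $\eta$, so that the bracket is less than $1$. These choices depend only on $\nu$, $k$ and $\kappa$. It follows that $E\to0$. By \eqref{eq:energy2} and \eqref{eq:E}, $\|\ph\|_X$ and $\|\chi\|_X$ tend to zero, and so does $\|u\|_X$. This contradicts \eqref{eq:singular} and proves stability. The remaining assertions, including \eqref{eq:intro}, follow from Proposition~\ref{prop:stable} with $I=(-1,1)$.
\end{proof}

\end{document}
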